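# Reiter's properties for locally compact quantum groups, from two identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daws and Runde proved that a locally compact quantum group has Reiter's property $(P_1)$ if and only if it is amenable, and has $(P_2)$ if and only if its dual is co-amenable. We give short proofs of both statements. The first rests on the fact that the defect of invariance is multiplicative under convolution. The second follows from the C\*-identity and the pentagon equation. The proofs also show that every asymptotically invariant net is already a Reiter net.

## 1. Statement

Let $\mathbb G$ be a locally compact quantum group. Write $M=L^\infty(\mathbb G)$, $M_*=L^1(\mathbb G)$, $H=L^2(\mathbb G)$ and $A=C_0(\mathbb G)$. Put $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. We use the following basic facts from [KV1, KV2].

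* **(Q1)** The comultiplication $\Gamma:M\to M\bar\otimes M$ is coassociative, and $\Gamma(x)=W^*(1\otimes x)W$. Here $W$ is a unitary on $H\otimes H$ satisfying the pentagon equation $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$.
* **(Q2)** $A$ is the norm closure of $\{(\mathrm{id}\otimes\omega)(W):\omega\in B(H)_*\}$. It is a C\*-subalgebra of $M$ acting nondegenerately on $H$, and $W$ is a multiplier of $A\otimes_{\min}K(H)$.

Convolution on $M_*$ is $f*g=(f\otimes g)\circ\Gamma$. The quantum group is *amenable* if some state $\mathfrak m$ on $M$ satisfies $\mathfrak m((f\otimes\mathrm{id})\Gamma x)=f(1)\mathfrak m(x)$ for all $f\in M_*$ and $x\in M$. Its dual $\hat{\mathbb G}$ is *co-amenable* if $L^1(\hat{\mathbb G})$ has a bounded approximate identity.

For $c\in B(H)$ and $\xi\in H$, let $c\otimes\xi:H\to H\otimes H$ be the operator $\eta\mapsto c\eta\otimes\xi$. Define the *defects* of $m\in M_*$ and $\xi\in H$ by
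$$
D_m:M\to M,\quad D_m(x)=(\mathrm{id}\otimes m)(\Gamma x)-m(x)1,
\qquad\qquad R_\xi=(W-1)(1\otimes\xi).
$$
They depend linearly on $m$ and $\xi$, with $\|D_m\|_{cb}\le2\|m\|$ and $\|R_\xi\|\le2\|\xi\|$.

Reiter's properties ask for a net $(m_i)$ of normal states, respectively a net $(\xi_i)$ of unit vectors, such that
$$
\|aD_{m_i}(\cdot)b\|_{cb}\to0\qquad(a,b\in A),\tag{$P_1$}
$$
$$
\|(a\otimes1)R_{\xi_i}b\|\to0\qquad(a,b\in A).\tag{$P_2$}
$$
These are Definitions 3.3 and 5.2 of [DR] with the tensor norms written out, as we check in Section 3.

**Theorem 1** ([DR, Theorems 4.5 and 5.4]). *$\mathbb G$ has $(P_1)$ if and only if it is amenable. It has $(P_2)$ if and only if $\hat{\mathbb G}$ is co-amenable.*

We start from the same two standard reformulations as [DR].

* **(S1)** (Day's convexity argument.) $\mathbb G$ is amenable if and only if some net of normal states satisfies
$$\|f*m_i-f(1)m_i\|\to0\qquad(f\in M_*).\tag{$I_1$}$$
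* **(S2)** ([BT, Theorem 3.1], applied to $\hat{\mathbb G}$.) $\hat{\mathbb G}$ is co-amenable if and only if some net of unit vectors satisfies
$$\|R_{\xi_i}\eta\|=\|W(\eta\otimes\xi_i)-\eta\otimes\xi_i\|\to0\qquad(\eta\in H).\tag{$I_2$}$$

Both are quoted without proof in [DR]; the appendix recalls their proofs. The content of Theorem 1 is the passage from these pointwise conditions to the uniform conditions $(P_1)$ and $(P_2)$. It therefore follows from the next, more precise, result.

**Theorem 2.**

1. *A net of normal states satisfies $(P_1)$ if and only if it satisfies $(I_1)$.*
2. *A net of unit vectors satisfies $(P_2)$ if and only if it satisfies $(I_2)$. Both are equivalent to*
$$\|R_{\xi_i}b\|\to0\qquad(b\in A).\tag{$P_2'$}$$

## 2. Previous work and what is new

For groups, Theorem 1 is classical work of Day, Reiter, Hulanicki and Leptin. For quantum groups, the only complete proof I know is that of [DR]. I have not been able to search the literature, and attributions other than those to [DR] are from memory.

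The proof in [DR] first establishes a finite-rank approximation. It then passes to adjoint maps on the measure algebra $M(\mathbb G)$, using that $L^1(\mathbb G)$ is an ideal there. It introduces completely uniform convergence on matricial sets, and proves a convergence lemma using maximal operator space structures. For each of $(P_1)$ and $(P_2)$, it then smooths the net and estimates the result by matrix duality. The converse implications use Cohen's factorization theorem.

The present proof differs as follows.

* **For $(P_1)$,** the identity $D_{f*m}=D_f\circ D_m$ reduces the problem to maps of rank one, whose cb-norm is their norm. This removes the measure algebra, the ideal property, the matricial convergence lemma and the matrix duality computation.
* **For $(P_2)$,** smoothing and finite-rank approximation are not used at all. We compute $R_\xi^*R_\xi$ and apply the pentagon equation once.
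* **The conclusions are stronger.** The given net works unchanged, and $(P_2)$ holds with a cut-off on one side only. Neither converse needs a factorization theorem.

Several ideas are borrowed. Convolving with a fixed state is Hulanicki's device [H], also used in [DR]. The lemma in Section 3, which is needed to state the definitions in tensor form, is due to [DR], as is the idea of deriving it from (Q2). We give it a shorter proof. The argument for $(P_2)$ is modelled on the classical link between almost invariant vectors and positive definite functions. Quantum versions of that link appear in [DFSW], and a general theorem of Raikov and Granirer–Leinert type appears in [RV]. We use neither, since the elementary estimate (6) suffices.

## 3. The tensor form of the definitions

In [DR] the norms are taken in the injective operator space tensor products $X=A\check\otimes M_*$ and $Y=A\check\otimes H_c$. These have standard concrete descriptions [ER, §8.1]:

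* $X$ is the cb-norm closed span of the maps $M\to A$, $x\mapsto g(x)c$, for $c\in A$ and $g\in M_*$.
* $Y$ is the norm closed span of the operators $c\otimes\xi:H\to H\otimes H$, for $c\in A$ and $\xi\in H$. An element $v\in Y$ corresponds to the map $\bar\eta\mapsto(1\otimes\eta)^*v$ from $H_c^*$ to $A$.

The expressions whose norms are taken in [DR] are the maps
$$
x\mapsto a(\mathrm{id}\otimes m)(\Gamma x)b-m(x)ab,
\qquad
\bar\eta\mapsto a(\mathrm{id}\otimes\omega_{\xi,\eta})(W)b-\langle\xi,\eta\rangle ab.
$$
The first is $aD_m(\cdot)b$, and the second corresponds to $(a\otimes1)R_\xi b$. The following lemma thus shows that our definitions agree with theirs.

**Lemma.** *For $a,b\in A$, $\xi\in H$ and $m\in M_*$, we have $(a\otimes1)R_\xi b\in Y$ and $aD_m(\cdot)b\in X$.*

*Proof.* Let $p$ be the projection onto $\mathbb C\xi$. By (Q2),
$$
W(b\otimes\xi)=W(b\otimes p)(1\otimes\xi)\in(A\otimes_{\min}K(H))(1\otimes\xi)\subseteq Y.
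$$
This gives the first claim.

For $u,v\in Y$, the map $[u,v]:x\mapsto u^*(1\otimes x)v$ on $M$ has cb-norm at most $\|u\|\|v\|$. Since $[c\otimes\eta,d\otimes\zeta]=\omega_{\zeta,\eta}(\cdot)\,c^*d$, it follows that $[u,v]\in X$ for all $u,v\in Y$. By (Q1),
$$
aD_{\omega_\xi}(\cdot)b=[W(a^*\otimes\xi),W(b\otimes\xi)]-[a^*\otimes\xi,b\otimes\xi]\in X.\tag{1}
$$
The functionals $\omega_\xi$ span a dense subspace of $M_*$, so the second claim follows. ∎

## 4. Proof of Theorem 2(1)

For $f,m\in M_*$ we have
$$
f\circ D_m=f*m-f(1)m,\tag{2}
$$
$$
D_f\circ D_m=D_{f*m}.\tag{3}
$$
Equation (2) is immediate from the definitions. For (3), use $D_f(1)=0$ and then coassociativity:
$$
D_f(D_mx)=D_f\big((\mathrm{id}\otimes m)\Gamma x\big)
=(\mathrm{id}\otimes f\otimes m)(\Gamma\otimes\mathrm{id})(\Gamma x)-(f*m)(x)1=D_{f*m}(x).
$$

**$(I_1)\Rightarrow(P_1)$.** If $\Phi=g(\cdot)c$ with $g\in M_*$ and $c\in A$, then (2) gives
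$$\|\Phi\circ D_{m_i}\|_{cb}=\|c\|\,\|g*m_i-g(1)m_i\|\to0.$$
Since $\|D_{m_i}\|_{cb}\le2$, linearity and density give $\|\Phi\circ D_{m_i}\|_{cb}\to0$ for every $\Phi\in X$.

Fix a normal state $f$ and take $\Phi=aD_f(\cdot)b\in X$. By (3), $\Phi\circ D_{m_i}=aD_{f*m_i}(\cdot)b$. Hence
$$
\|aD_{m_i}(\cdot)b\|_{cb}\le\|\Phi\circ D_{m_i}\|_{cb}+2\|a\|\|b\|\,\|m_i-f*m_i\|\to0.
$$

**$(P_1)\Rightarrow(I_1)$.** If $f=\omega_{b\zeta,a^*\eta}$ with $a,b\in A$ and $\zeta,\eta\in H$, then
$$\|f\circ D_{m_i}\|\le\|aD_{m_i}(\cdot)b\|_{cb}\,\|\zeta\|\|\eta\|\to0.$$
These functionals span a dense subspace of $M_*$, because $A$ is nondegenerate. As $\|D_{m_i}\|\le2$, we get $\|f\circ D_{m_i}\|\to0$ for all $f\in M_*$. By (2), this is $(I_1)$. ∎

## 5. Proof of Theorem 2(2)

For a unit vector $\xi$, put
$$e_\xi=(\mathrm{id}\otimes\omega_\xi)(W)=(1\otimes\xi)^*W(1\otimes\xi).$$
These are contractions. By (Q2) and polarization, they span a dense subspace of $A$. Since $W$ is unitary,
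$$
R_\xi^*R_\xi=(1-e_\xi)+(1-e_\xi)^*.\tag{4}
$$
Also $e_\xi-1=(1\otimes\xi)^*R_\xi$. So the C\*-identity gives, for $b\in A$,
$$
\tfrac12\|R_\xi b\|^2\le\|b^*(e_\xi-1)b\|\le\|(b^*\otimes1)R_\xi b\|.\tag{5}
$$

**$(P_2)\Leftrightarrow(P_2')$.** The forward implication follows from (5), and the reverse is trivial.

**$(P_2')\Rightarrow(I_2)$.** We have $R_{\xi_i}\eta\to0$ for all $\eta$ in the span of $AH$. This span is dense in $H$, and $\|R_{\xi_i}\|\le2$.

**$(I_2)\Rightarrow(P_2')$.** Let $\eta,\xi$ be unit vectors and put $\theta=\eta\otimes\xi$. Slicing the last two legs and using the pentagon equation, we get
$$
e_\eta e_\xi=(\mathrm{id}\otimes\omega_\theta)(W_{12}W_{13})=(\mathrm{id}\otimes\omega_{W^*\theta})(W_{12}),
\qquad
e_\eta=(\mathrm{id}\otimes\omega_\theta)(W_{12}).
$$
Therefore
$$
\|e_\eta(e_\xi-1)\|\le\|\omega_{W^*\theta}-\omega_\theta\|\le2\|W^*\theta-\theta\|=2\|R_\xi\eta\|.\tag{6}
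$$
So $(I_2)$ gives $\|c(e_{\xi_i}-1)\|\to0$ for every $c=e_\eta$, and hence, by linearity and density, for every $c\in A$. Taking $c=b^*$, the first inequality in (5) gives $\|R_{\xi_i}b\|\to0$. ∎

This proves Theorem 2, and with it Theorem 1. The remaining result of [DR] now has a direct proof.

**Corollary.** *If $(\xi_i)$ satisfies $(P_2)$, then $(\omega_{\xi_i})$ satisfies $(P_1)$.*

*Proof.* By (1) and $(P_2')$,
$$\|aD_{\omega_{\xi_i}}(\cdot)b\|_{cb}\le\|R_{\xi_i}a^*\|\,\|b\|+\|a\|\,\|R_{\xi_i}b\|\to0.\qquad∎$$

## Appendix. The standard reformulations

Nothing here is new. These proofs are included to show that (S1) and (S2) conceal no uniformity statement.

**Proof of (S1).** Any weak\* cluster point of a net satisfying $(I_1)$ is a left invariant mean. Conversely, let normal states $n_j$ converge weak\* to a left invariant mean. For $f_1,\dots,f_r\in M_*$, the tuples $(f_k*n_j-f_k(1)n_j)_{k\le r}$ tend weakly to $0$ in $(M_*)^r$. By Mazur's theorem, convex combinations of the $n_j$ make this tuple arbitrarily small in norm. This yields a net satisfying $(I_1)$. ∎

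**Proof of (S2).** We use the construction of the dual in [KV1, KV2]. The map $\lambda(f)=(f\otimes\mathrm{id})(W)$ is a homomorphism on $M_*$, and the norm closure $\hat A$ of its range is a C\*-algebra. The von Neumann algebra $\hat M=\hat A''$ is in standard form on $H$, and $W\in M\bar\otimes\hat M$. The product on $L^1(\hat{\mathbb G})=\hat M_*$ is
$$(\omega*\omega')(y)=(\omega'\otimes\omega)\big(W(y\otimes1)W^*\big).$$
The unitary antipode induces an isometric anti-automorphism of this algebra.

Assume $(I_2)$. For unit vectors $\eta$, the product formula gives $\|\omega_{\xi_i}*\omega_\eta-\omega_\eta\|\le2\|R_{\xi_i}\eta\|\to0$. So $l_i=\omega_{\xi_i}$ is a bounded left approximate identity. The anti-automorphism turns it into a right one, $r_i$. Then $l_i+r_i-r_i*l_i$ is a bounded two-sided approximate identity.

Conversely, let $(\nu_j)$ be a bounded approximate identity for $\hat M_*$. By the pentagon equation, $\nu\mapsto(\mathrm{id}\otimes\nu)(W)$ is a contractive anti-homomorphism with dense range in $A$. Thus $(\mathrm{id}\otimes\nu_j)(W)$ is a bounded approximate identity for $A$, and so tends $\sigma$-weakly to $1$. This means that $\nu_j(\lambda(f))\to f(1)$ for all $f\in M_*$.

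Consequently $\lambda(f)\mapsto f(1)$ extends to a character of $\hat A$, which is a state. Extend it to a state of $\hat M$ and approximate it weak\* by normal states. By standardness, these are vector states $\omega_{\xi_i}$. For $\eta\in H$,
$$\|R_{\xi_i}\eta\|^2=2\|\eta\|^2-2\operatorname{Re}\,\omega_{\xi_i}(\lambda(\omega_\eta))\to0.\qquad∎$$
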